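\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\epsilon}
\newcommand{\Hb}{\overline{H}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The viscous G-equation in strong planar flows]{The large amplitude limit of the flame speed for the viscous G-equation in planar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior of the turbulent flame speed of the viscous G-equation, as the amplitude of the flow tends to infinity, for every planar flow with a periodic Morse stream function. The speed either grows linearly or converges to a finite limit. In cellular flows, the limit is the total variation of the Childress boundary layer divided by an explicit integral, which carries all the dependence on the viscosity $d$. It is strictly decreasing in $d$, and of order $1/(d|\log d|)$ for small $d$. Previously, the speed was known to be bounded in the standard cellular flow. Some nondegeneracy is necessary: we construct a smooth flow whose flame speed has a finite lower limit and an infinite upper limit.
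\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the viscous G-equation
\begin{equation}\label{G}
\partial_tG-d\Delta G+AV(x)\cdot DG+|DG|=0\quad\text{in }\R^2\times(0,+\infty),
\end{equation}
where $d,A>0$ and $V=(-\partial_2\psi,\partial_1\psi)$ for a stream function $\psi\in C^\infty(\T^2)$, $\T^2=\R^2/\Z^2$.

The level sets of $G$ model a flame front which burns at unit speed while it is carried by the flow $AV$. The Laplacian stands for numerical diffusion or for a linearized curvature effect, see the survey~\cite{xyr}. We say that a function $u$ has \emph{slope} $P\in\R^2$ if $u-P\cdot x$ is $\Z^2$-periodic. For each $P$ there is exactly one number $\Hb=\Hb(P,A,d)$ such that the cell problem
\begin{equation}\label{cell}
-d\Delta u+AV\cdot Du+|Du|=\Hb
\end{equation}
has a $C^2$ solution of slope $P$, see~\cite{lxy}. This number is the \emph{turbulent flame speed}. A central problem of the subject is to find how it depends on $A$ when $A$ is large.

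For $d=0$ the answer is well understood. In the standard cellular flow
\begin{equation}\label{sinsin}
\psi(x)=\sin(2\pi x_1)\sin(2\pi x_2)
\end{equation}
the speed grows like $A/\log A$, with a constant found by Xin and Yu~\cite{xy13}. The same authors characterized linear growth and boundedness in general planar flows~\cite{xy14}.

Much less is known for $d>0$. In the flow~\eqref{sinsin}, Nolen, Xin and Yu~\cite{nxy} proved $\Hb\le C\sqrt{\log A}$ for large $d$. Liu, Xin and Yu~\cite{lxy} then showed that $\Hb$ is bounded in $A$ for every $d>0$ (the bound in their preprint is $C\sqrt{\log A}$; for the uniform bound see also~\cite[Section 3.3]{xyr}). They also proved linear growth in shear flows. As far as we know, it has remained open whether the speed converges in the flow~\eqref{sinsin}, how its saturation level depends on $d$, and whether saturation occurs in general cellular flows.

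We answer these questions for all Morse stream functions, which form an open dense subset of $C^\infty(\T^2)$. Suppose first that every closed streamline is contractible, as in~\eqref{sinsin}. We prove that
\begin{equation}\label{main}
\lim_{A\to+\infty}\Hb(P,A,d)=\frac{B(P)}{\displaystyle\int_{\T^2}e^{-\Lambda(x)/d}\,dx},
\end{equation}
see Theorem~\ref{teocell}. Here $\Lambda$ is an explicit distance to the separatrices, defined in~\eqref{Lambda}, and the norm $B$ is the total variation of the solution of a linear boundary layer problem, defined in~\eqref{B}. Neither depends on $d$. In particular, the limit decreases strictly with the viscosity, while its dependence on the direction is the same for all viscosities. For~\eqref{sinsin} it is equivalent to $\pi^2B(P)/(16\,d|\log d|)$ as $d\to0$, see Corollary~\ref{cord}.

If instead some closed streamline has homology class $k\ne0$, then $\Hb$ converges when $P\cdot k=0$ and grows linearly otherwise, see Theorem~\ref{teochannel}. Thus a Morse flow has no intermediate growth law. This is false for general smooth flows, in which the speed may oscillate between bounded and arbitrarily large values, see Theorem~\ref{teoosc}.

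The proof of~\eqref{main} has three steps. In the first, we write $\Hb$ as the maximum of $\int m\,b\cdot DT$ over the controls $|b|\le1$. Here $T$ is the corrector of the linear advection-diffusion equation, and $m$ is the invariant density of the controlled diffusion. This shows that $\Hb$ is comparable to $\|DT\|_{L^1}$ in every flow, which was proved for~\eqref{sinsin} in~\cite{lxy} by another argument.

The second step is the delicate one. We must show that the measure $|DT|\,dx$ lives in a layer of width $A^{-1/2}$ around the separatrices and puts no mass on the saddles. Global energy estimates, such as those of Novikov, Papanicolaou and Ryzhik~\cite{npr}, lose a factor $\sqrt{\log A}$ here, because each dyadic annulus around a saddle contains the same area of the layer. We remove this loss by comparing $T$ with its own incoming profile, transported through the saddle. The outgoing flux then has a good sign, and Widman's hole-filling argument~\cite{wid} gives a power decay of the energy. No symmetry of the flow is used.

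In the third step we pass to the limit. The boundary layer problem that appears is due to Childress~\cite{chi}. It has been used to compute effective diffusivities in~\cite{fp}, and for general cells by Koralov~\cite{kor}. The density $m$ becomes a function on the graph of streamlines, as in the averaging theory of Freidlin and Wentzell~\cite{fw} and in the analysis of the cell interiors in~\cite{lxy}. On this graph the optimal control can be found explicitly.

Section~\ref{secred} contains the first step and Section~\ref{secest} the second. The oscillating example is built in Section~\ref{secosc}, and the convergence theorems are proved in Section~\ref{seclim}.

\medskip

\noindent{\bf Notations and preliminaries.}
Integrals without a domain are over $\T^2$. We set
$$
\e=\sqrt{d/A},\qquad L=L_\e=-\Delta+\e^{-2}V\cdot D .
$$
Since $V$ has zero divergence and zero mean, there is a unique smooth function $T=T_\e$ of slope $P$ with
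\begin{equation}\label{T}
LT=0,\qquad \int(T-P\cdot x)=0 .
\end{equation}
It is linear in $P$, and $|P|\le\|DT\|_{L^1}$. We write $\I_P$ for the set of $w\in H^1_{\rm loc}(\R^2)$ of slope $P$ such that $V\cdot Dw=0$, and $\I=\I_0$. We put $\widehat v=v/|v|$ for $v\neq0$, and $\widehat 0=0$.

A \emph{closed streamline} is a nonconstant periodic orbit $\gamma\subset\T^2$ of $V$. Its length is $\ell(\gamma)$, its circulation is $a(\gamma)=\oint_\gamma|V|\,ds$, and $d\tau=ds/|V|$ is the time along it. The coarea formula reads $dx=d\tau\,d\psi$.

Assume now that $\psi$ is a Morse function. Finitely many components of its level sets contain critical points. Each of them is an extremum or a connected \emph{separatrix graph}, whose vertices are saddles and whose edges are orbits. The rest of $\T^2$ is a finite union of open annuli, each foliated by closed streamlines and parametrized by $\psi$. These components and annuli are the vertices and edges of the Reeb graph of $\psi$.

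On each annulus, a function $w\in\I$ has the form $f(\psi)$ with $\int a|f'|^2d\psi<\infty$. Near a separatrix graph $a$ is bounded below, so $f$ has a limit there, which is the trace of $w$ on the adjacent edges. Traces from the two sides of an edge agree. Therefore $w$ is continuous away from the extrema and constant on each separatrix graph.

We call a Morse function $\psi$ \emph{cellular} if all its closed streamlines are contractible. Each of them then bounds a unique disc, its \emph{inside}, so the Reeb graph is a tree. Orient its edges from inside to outside, and let $\Gamma\subset\T^2$ correspond to a vertex with no outgoing edge. Each component $F$ of $\T^2\setminus\Gamma$, called a \emph{cell}, is an increasing union of discs, hence simply connected. It follows that $\Gamma$ is a separatrix graph, that it lies outside every closed streamline, and that it is unique. We normalize $\psi=0$ on $\Gamma$.

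We define $\Lambda$ as the continuous function, constant on the components of level sets, such that
\begin{equation}\label{Lambda}
\Lambda=0\ \text{ on }\Gamma,\qquad \frac{d\Lambda}{dt}=\frac{\ell(\gamma)}{a(\gamma)}\ \text{ on each annulus},
\end{equation}
where $t=\pm\psi$ increases towards the inside. The function $\Lambda$ is Lipschitz, and positive off $\Gamma$.

Fix a small $h_0\in(0,1/2)$. Set $h=\min(|\psi|,h_0)$ on $\Gamma$ and on the annuli adjacent to it, and $h=h_0$ elsewhere. For $0<t\le h_0$, the set $F\cap\{h\ge t\}$ is a closed disc bounded by a streamline $\gamma_{F,t}$. Let $\rho$ be the distance to the set of vertices of $\Gamma$, so that $|V|\le C\rho$. Near a vertex $v$, the Morse lemma gives coordinates $(p,q)$ in which
\begin{equation}\label{morse}
\psi=pq,\qquad V\cdot D=J\,(p\,\partial_p-q\,\partial_q),
\end{equation}
with $J$ smooth and positive, and $J(0)=|\det D^2\psi(v)|^{1/2}$. A quadrant of such a chart that lies in $F$ is a \emph{corner} of $F$. Integrating along the orbits of~\eqref{morse}, we get for all $\sigma,r>0$
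\begin{equation}\label{time}
\int_{\gamma_{F,t}\cap\{\rho<r\}}\rho^\sigma d\tau\le C_\sigma r^\sigma,
\qquad
\oint_{\gamma_{F,t}}d\tau=\kappa_F|\log t|+O(1),
\end{equation}
where $\kappa_F$ is the sum of $|\det D^2\psi(v)|^{-1/2}$ over the corners of $F$. In particular the curves $\gamma_{F,t}$ have bounded length, so each cell lifts to bounded subsets of $\R^2$.

\section{Reduction to a Linear Problem.}\label{secred}

In this section $\psi\in C^\infty(\T^2)$ is arbitrary. Let $\U$ be the set of measurable fields $b:\T^2\to\R^2$ with $|b|\le1$. It is classical (see~\cite[Chapter II]{ben}) that for $b\in\U$ there is a unique $m=m_{\e,b}\in H^1(\T^2)$ with $\int m=1$ and
\begin{equation}\label{m}
\int \big(d\,Dm+m(AV+b)\big)\cdot D\varphi=0\quad\text{for all }\varphi\in H^1(\T^2),
\end{equation}
and that $m$ is continuous and positive.

\begin{lema}\label{lemdual}
There is a constant $C_d$, depending only on $d$, such that $C_d^{-1}\le m_{\e,b}\le C_d$ and $\|m_{\e,b}\|_{H^1}\le C_d$. Moreover,
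\begin{equation}\label{dual}
\Hb=\max_{b\in\U}\int m_{\e,b}\,b\cdot DT_\e=\max_{b\in\U}\int m_{\e,b}\,(AV+b)\cdot P,
\end{equation}
and consequently
\begin{equation}\label{equiv}
C_d^{-1}\|DT_\e\|_{L^1}\le\Hb\le C_d\|DT_\e\|_{L^1}.
\end{equation}
\end{lema}

\begin{proof}
We use Moser's iteration. Take $\varphi=g(m)$ in~\eqref{m}, where $g'(m)=m^{2s-2}$ and $s\in\R$. The term containing $V$ vanishes by incompressibility, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{moser}
\int m^{2s-2}|Dm|^2\le d^{-2}\int m^{2s}.
\end{equation}
By the Sobolev inequality, $\|m^s\|_{L^4}\le C(1+|s|/d)\|m^s\|_{L^2}$. Iterating with $s=\frac12,1,2,\dots$, and then with the opposite values, we find $K=K(d)$ such that
$$
\sup m\le K\int m=K,\qquad \sup m^{-1}\le K\int m^{-1}.
$$
The case $s=1$ of~\eqref{moser} now gives the $H^1$ bound. The set $\{1/2\le m\le K\}$ has measure at least $1/(2K)$. Together with the case $s=0$, this bounds $\log m$ in $H^1$. Trudinger's inequality then bounds $\int m^{-1}$, and the lower bound on $m$ follows.

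Let $u$ solve~\eqref{cell} and let $\Phi$ be smooth of slope $P$. Taking $\varphi=u-\Phi$ in~\eqref{m}, we obtain
$$
\int m\,(d\,L\Phi+b\cdot D\Phi)=\int m\,(d\,Lu+b\cdot Du)\le\Hb,
$$
with equality for $b=\widehat{Du}$. The choices $\Phi=T$ and $\Phi=P\cdot x$ give~\eqref{dual}. For the lower bound in~\eqref{equiv}, take $b=\widehat{DT}$.
\end{proof}

\begin{lema}\label{lemav}
For each $b\in\U$ there is a unique $\bar m_b\in\I$ with $\int\bar m_b=1$ and
\begin{equation}\label{mbar}
\int(d\,D\bar m_b+\bar m_b\,b)\cdot D\varphi=0\quad\text{for all }\varphi\in\I.
\end{equation}
If $d$ is fixed, $\e_n\to0$, and $b_n\in\U$ converges to $b$ weakly-$*$, then $m_{\e_n,b_n}\to\bar m_b$ weakly in $H^1$ and strongly in $L^2$.
\end{lema}

\begin{proof}
By Lemma~\ref{lemdual}, the sequence is relatively compact for these topologies. Dividing~\eqref{m} by $A$ shows that every limit point lies in $\I$. Taking $\varphi\in\I$ in~\eqref{m} shows that it solves~\eqref{mbar}.

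It remains to prove uniqueness, which follows from a standard truncation. Let $z$ be the difference of two solutions, and test with $\varphi_\delta=\min(z^+/\delta,1)\in\I$. We get
$$
d\,\|D\varphi_\delta\|_{L^2}\le|\{0<z<\delta\}|^{1/2}\to0\quad\text{as }\delta\to0 .
$$
Hence the indicator function of $\{z>0\}$ is constant. Since $\int z=0$, we have $z=0$.
\end{proof}

\begin{prop}\label{propsoft}
Fix $d$ and $P$, and let $A\to+\infty$.
\begin{itemize}
\item[(i)] We have $\Hb/A\to\max_{b\in\U}\int\bar m_b\,V\cdot P$. This limit is positive if $\int\varphi\,V\cdot P\ne0$ for some smooth $\varphi\in\I$.
\item[(ii)] Assume $\I_P\ne\emptyset$, and let $\bar T$ minimize $\int|Dw|^2$ over $\I_P$. Then $DT_\e\to D\bar T$ in $L^2$, and
$\Hb\to\max_{b\in\U}\int\bar m_b\,b\cdot D\bar T$.
\end{itemize}
\end{prop}

\begin{proof}
We first recall the classical proof of the convergence of $DT_\e$ in (ii), see~\cite{fp}. Testing~\eqref{T} with $T_\e-\bar T$ gives $\int|DT_\e|^2=\int DT_\e\cdot D\bar T$. Thus $\|DT_\e\|_{L^2}\le\|D\bar T\|_{L^2}$. Weak limit points of $T_\e$ lie in $\I_P$, because $V\cdot DT_\e=\e^2\Delta T_\e$. By minimality their gradient is $D\bar T$ and the norms converge, so the convergence is strong.

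Both limits now follow from~\eqref{dual} and Lemma~\ref{lemav}. For the lower limits we keep $b$ fixed. For the upper limits we take a weakly-$*$ convergent sequence of maximizers.

Finally, let $\varphi$ be as in (i). We may assume $\int\varphi=0$ and $\int\varphi\,V\cdot P>0$. For small $t>0$, the field $b=-d\,D\log(1+t\varphi)$ belongs to $\U$, and $\bar m_b=1+t\varphi$. Hence the limit in (i) is positive.
\end{proof}

\section{Gradient Estimates.}\label{secest}

Here $\psi$ is cellular, $\e$ is small, and $T$ solves~\eqref{T} with a slope $P$ such that
\begin{equation}\label{norm}
\|DT\|_{L^1(\T^2)}\le1 .
\end{equation}
In particular $|P|\le1$. All constants in this section depend only on $\psi$. We begin with two energy estimates of a known type, compare~\cite{npr,lxy}.

\begin{lema}\label{lemenergy}
We have $\|T-P\cdot x\|_{L^\infty}\le C$ and $\int|DT|^2\le C/\e$.
\end{lema}

\begin{proof}
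By~\eqref{norm}, there is $R\in(2,3)$ such that $\int_{|x|=R}|DT|\,ds\le C$. By the maximum principle, the oscillation of $T$ in $\{|x|\le R\}$ is at most $C$. This gives the first bound.

Choose a point $x_F$ in each lifted cell $F$, with $x_{F+k}=x_F+k$, and set
$$
\Phi(x)=P\cdot x-\min(h(x)/\e,1)\,P\cdot(x-x_F)\quad\text{for }x\in F.
$$
Then $\Phi$ extends to a Lipschitz function of slope $P$, and $|T-\Phi|\le C$. It is constant on $F\cap\{h\ge\e\}$. On $\{h<\e\}$ we have $|D\Phi|\le C(1+|V|/\e)$ and $|V\cdot D\Phi|\le|V|$. By~\eqref{time} and the coarea formula, $\int|D\Phi|^2\le C/\e$ and $\int|V\cdot D\Phi|\le C\e$. Testing~\eqref{T} with $T-\Phi$ gives
$$
\int|DT|^2=\int DT\cdot D\Phi-\e^{-2}\int(T-\Phi)\,V\cdot D\Phi,
$$
and the second bound follows.
\end{proof}

\begin{lema}\label{lemstream}
For every Lipschitz function $w$ on $\T^2$,
$$
\int w^2|V\cdot DT|^2\le C\e^2\int\big(w^2+|V|^2|Dw|^2\big)|DT|^2 .
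$$
In particular,
\begin{equation}\label{second}
\int|V\cdot DT|^2\le C\e,\qquad\int|D^2T|^2\le C\e^{-3}.
\end{equation}
\end{lema}

\begin{proof}
Multiply~\eqref{T} by $w^2\,V\cdot DT$ and integrate by parts. We find
$$
\e^{-2}\int w^2|V\cdot DT|^2
=-\int w^2DT\cdot DV\,DT+\frac12\int|DT|^2\,V\cdot D(w^2)-\int(V\cdot DT)\,DT\cdot D(w^2),
$$
which implies the first inequality. For~\eqref{second}, take $w=1$ and use $\int|D^2T|^2=\int|\Delta T|^2=\e^{-4}\int|V\cdot DT|^2$.
\end{proof}

The main estimate is the decay of the energy at the saddles.

\begin{teo}\label{teohole}
There is $\beta\in(0,1/2)$, depending only on $\psi$, such that
\begin{equation}\label{decay}
\int_{\{\rho<r\}}|DT|^2\le C\,\frac{r^{2\beta}}{\e}\quad\text{for all }r\ge\e .
\end{equation}
Moreover, with $\omega=(\rho+\e)^{-\beta}$,
\begin{equation}\label{weighted}
\int\omega\,|DT|^2\le\frac C\e,\qquad\int\omega\,|V\cdot DT|^2\le C\e .
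\end{equation}
\end{teo}

\begin{proof}
We work in the chart~\eqref{morse} around a vertex in $[0,1]^2$, where $|T|\le C$. Let $Q_r=\{|p|,|q|<r\}$ and $E(r)=\int_{Q_r}|DT|^2dx$. Fix $r_0$ such that the closure of $Q_{8r_0}$ lies in the chart. For $\e\le r\le r_0$ we put
$$
\D=E(8r)-E(r/2).
$$

\noindent{\it Step 1. The incoming profiles.}
The flow enters along the $q$-axis, through the regions
$$
R_\pm=\{r<\pm q<2r,\ |pq|<4r^2\}\subset Q_{4r}\setminus Q_r .
$$
We average $T$ along the streamlines of these regions:
$$
f_\pm(t)=\frac1r\int_{\{r<\pm q<2r\}}T(t/q,q)\,dq,\qquad |t|<4r^2 .
$$
On $R_\pm$ the measure $dt\,dq$ is comparable to $r\,dx$. The derivative of $q\mapsto T(t/q,q)$ is $-V\cdot DT/(Jq)$. Apply the Poincar\'e inequality in $q$, and then Lemma~\ref{lemstream} with a cutoff $w$ which equals $1$ on $Q_{4r}\setminus Q_r$, vanishes outside $Q_{8r}\setminus Q_{r/2}$, and satisfies $|V||Dw|\le C$. This gives
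\begin{equation}\label{inflow}
\int_{R_\pm}|T-f_\pm(\psi)|^2\le C\int_{R_\pm}|V\cdot DT|^2\le C\e^2\D .
\end{equation}
Differentiating $f_\pm$, we get $|f_\pm'(t)|^2\le r^{-3}\int|\partial_pT(t/q,q)|^2dq$. Hence $\int|f'_\pm|^2dt\le Cr^{-2}\D$. In $Q_{2r}$, the level sets of $\psi$ have length at most $Cr$, and $|D\psi|\le Cr$. The coarea formula therefore yields
\begin{equation}\label{profile}
\int_{Q_{2r}}|D(f_\pm(\psi))|^2\le C\D .
\end{equation}

\noindent{\it Step 2. Joining the two profiles.}
Let $\sigma:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. In $Q_{2r}$ define
$$
g=\sigma(q/\e)f_+(\psi)+(1-\sigma(q/\e))f_-(\psi).
$$
Then $|g|\le C$, and $g=f_\pm(\psi)$ on $R_\pm\cap Q_{2r}$ because $r\ge\e$. Also $V\cdot Dg=-J\,(q/\e)\,\sigma'(q/\e)\,(f_+-f_-)(\psi)$ is bounded, and it vanishes outside the set $Q_{2r}\cap\{|q|<\e\}$, whose area is at most $Cr\e$. With~\eqref{profile}, we obtain
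\begin{equation}\label{glue}
\int_{Q_{2r}}|Dg|^2+\e^{-2}\int_{Q_{2r}}|V\cdot Dg|\le C\D+C\,\frac r\e .
\end{equation}

\noindent{\it Step 3. Filling the hole.}
Let $\chi=\eta(|p|/r)\,\eta(|q|/r)$, where $\eta$ is smooth and nonincreasing, $\eta=1$ on $[0,1]$, and $\eta=0$ on $[3/2,+\infty)$. Put $z=T-g$. Testing~\eqref{T} with $\chi^2z$ gives
\begin{align*}
\int\chi^2|DT|^2={}&\int\chi^2DT\cdot Dg-2\int\chi z\,DT\cdot D\chi\\
&-\e^{-2}\int\chi^2z\,V\cdot Dg+\frac1{2\e^2}\int z^2\,V\cdot D(\chi^2).
\end{align*}
The outgoing part $Jp\,\partial_p(\chi^2)$ of $V\cdot D(\chi^2)$ is nonpositive. The incoming part $-Jq\,\partial_q(\chi^2)$ is bounded and vanishes outside $R_+\cup R_-$. By~\eqref{inflow}, the last term is thus at most $C\D$. For the other terms we use Young's inequality, \eqref{glue}, $|z|\le C$, and $\int|D\chi|^2\le C\le Cr/\e$. We arrive at
$$
E(r/2)\le C_1\big(E(8r)-E(r/2)\big)+C_1\,\frac r\e .
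$$
With $\lambda=C_1/(1+C_1)<1$, this implies $E(r/2)\le\lambda E(8r)+r/\e$. Choose $\beta\in(0,1/2)$ with $16^{-2\beta}>\lambda$. Iterating from $E(8r_0)\le C/\e$ proves~\eqref{decay} for small $r$. For larger $r$ it follows from Lemma~\ref{lemenergy}.

Summing~\eqref{decay} over dyadic values of $r$ gives the first bound in~\eqref{weighted}. The second follows from Lemma~\ref{lemstream} with $w=\omega^{1/2}$, since $|V|\le C\rho$ implies $|V||Dw|\le Cw$.
\end{proof}

We can now locate the mass of $|DT|$.

\begin{teo}\label{teotight}
For $1\le N\le h_0/\e$ and $r>0$,
\begin{align}
\int_{\{h\ge N\e\}}|DT|&\le CN^{-1/10},\label{tail}\\
\int_{\{h<N\e,\ \rho<r\}}|DT|&\le CN^{1/2}\big(r^\beta+\e^\beta|\log\e|\big)^{1/2}.\label{corner}
\end{align}
\end{teo}

\begin{proof}
By~\eqref{time}, the integral of $\omega^{-1}\le\rho^\beta+\e^\beta$ over $\{h<N\e,\ \rho<r\}$ is at most $CN\e(r^\beta+\e^\beta|\log\e|)$. So~\eqref{corner} follows from~\eqref{weighted} and the Cauchy--Schwarz inequality.

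We turn to~\eqref{tail}. By~\eqref{time} again,
\begin{equation}\label{wtime}
\oint_{\gamma_{F,t}}\big(\omega^{-1}+\omega^{-1/5}\big)\,d\tau\le C\quad\text{for }\e\le t\le h_0 .
\end{equation}
Fix a lift of each cell $F$, and let $o_F(t)$ be the oscillation of $T$ on $\gamma_{F,t}$. Since $o_F(t)\le\oint|V\cdot DT|\,d\tau$, we deduce from~\eqref{wtime} and~\eqref{weighted} that
\begin{equation}\label{osc}
\int_\e^{h_0}o_F(t)^2dt\le C\int\omega\,|V\cdot DT|^2\le C\e .
\end{equation}

Let $\E(\delta)=\int_{\{h\ge\delta\}}|DT|^2$ and $\e\le\delta\le h_0/2$. In $F$, test~\eqref{T} with $\zeta T$, where $\zeta=\min((h-\delta)^+/\delta,1)$. The advection term vanishes because $V\cdot D\zeta=0$. If $n$ is the normal pointing inside, we get
$$
\int_F\zeta|DT|^2=-\frac1\delta\int_\delta^{2\delta}\oint_{\gamma_{F,t}}T\,\partial_nT\,ds\,dt .
$$
Integrating~\eqref{T} inside $\gamma_{F,t}$ shows that $\oint\partial_nT\,ds=0$. So we may subtract a constant from $T$ on each streamline, and
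$$
\Big|\oint_{\gamma_{F,t}}T\,\partial_nT\,ds\Big|\le o_F(t)\,a(\gamma_{F,t})^{1/2}\Big(\oint_{\gamma_{F,t}}|DT|^2d\tau\Big)^{1/2}.
$$
With~\eqref{osc}, this gives $\E(2\delta)\le C\delta^{-1}(\e\,\E(\delta))^{1/2}$. Inserting the bound $\E\le C/\e$, we obtain $\E(\delta)\le C/\delta$ for $\e\le\delta\le h_0$. Inserting this new bound, we obtain
$$
\E(\delta)\le C\e^{1/2}\delta^{-3/2}\quad\text{for }\e\le\delta\le h_0 .
$$
For $\e\le\delta\le h_0/2$, H\"older's inequality, \eqref{weighted} and~\eqref{wtime} now give
$$
\int_{\{\delta\le h<2\delta\}}|DT|
\le\Big(\int\omega|DT|^2\Big)^{\frac1{10}}\E(\delta)^{\frac25}\Big(\int_{\{\delta\le h<2\delta\}}\omega^{-\frac15}\Big)^{\frac12}
\le C\Big(\frac\e\delta\Big)^{\frac1{10}} .
$$
We sum over $\delta=2^jN\e\le h_0/2$. What remains lies in $\{h\ge h_0/2\}$ and contributes at most $\E(h_0/2)^{1/2}\le C\e^{1/4}\le CN^{-1/10}$.
\end{proof}

\section{Oscillating flame speed in a smooth flow.}\label{secosc}

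This section shows that smoothness of $\psi$ alone gives no asymptotic law. We use the familiar device of switching between two regimes along a lacunary sequence of scales, as for instance in~\cite[Section 3]{lty}. Here the front has to cross two stagnant corridors, one straight and one winding, and we make them in turn the thinner one.

\begin{teo}\label{teoosc}
There is $\psi\in C^\infty(\T^2)$ such that, for $P=(0,1)$ and every $d>0$,
$$
\liminf_{A\to+\infty}\Hb(P,A,d)<+\infty,\qquad\limsup_{A\to+\infty}\Hb(P,A,d)=+\infty,\qquad \Hb(P,A,d)=o(A).
$$
\end{teo}

\begin{proof}
Let $\M(\psi,\e)=\|DT_\e\|_{L^1}$. For fixed $\e$, the energy estimate for~\eqref{T} shows that $\M$ is continuous in $\psi$ for the $C^1$ norm. By~\eqref{equiv} and Proposition~\ref{propsoft}(i), it suffices to find $\psi$ such that $\M(\psi,\e)$ has a finite lower limit and an infinite upper limit as $\e\to0$.

\smallskip
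\noindent{\it Step 1. Flows with two corridors.}
In this proof, all annuli have smooth boundary and are homotopic to a horizontal circle. An \emph{eddy} is a simply connected open set $U\subset\T^2$ with $\psi>0$ in $U$ and $\psi=0$ on $\partial U$. An open annulus on which $\psi=0$ can be \emph{filled} by an eddy: remove from it a smooth arc joining its two sides, and add to $\psi$ a smooth nonnegative function which is positive exactly on the remaining disc. This function may be taken arbitrarily small in any $C^k$ norm.

Consider $\psi$ which vanishes on two open annuli with disjoint closures, a horizontal strip $S$ and an annulus $W$. Assume that the two complementary bands are, up to a null set, finite unions of eddies. Every $H^1_{\rm loc}$ function of slope $P$ which is constant on each lifted band belongs to $\I_P$. By Proposition~\ref{propsoft}(ii), $\M(\psi,\e)\to\|D\bar T\|_{L^1}$ as $\e\to0$.

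We claim that $\bar T$ is itself constant on each lifted band. Let $K$ be a compact connected subset of an eddy $U$, and let $t\in(0,\min_K\psi)$ be a regular value. Take the component of $\{\psi>t\}$ containing $K$ and fill its holes in $U$. We obtain a disc bounded by a closed streamline, on which $\bar T$ has a constant trace. Replacing $\bar T$ by this constant in each lift of the disc gives another element of $\I_P$. By minimality, $D\bar T=0$ a.e.\ in $K$. The claim follows.

Let $c_S$ and $c_W$ be the capacities of the corridors, that is, the Dirichlet energies of the harmonic functions equal to $0$ on one side and $1$ on the other. Let $\ell_W\ge1$ be the infimum of the lengths of noncontractible closed curves in $W$. By the coarea formula, the gradient of the harmonic function of $W$ has $L^1$ norm at least $\ell_W$. In particular $c_W\ge1/|W|$, while $c_S=1/|S|$.

The increments $\delta_S,\delta_W$ of $\bar T$ across the corridors minimize $c_S\delta_S^2+c_W\delta_W^2$ subject to $\delta_S+\delta_W=1$. Hence $\delta_W=c_S/(c_S+c_W)$, and
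\begin{equation}\label{corridors}
\frac{c_S}{c_S+c_W}\,\ell_W\le\lim_{\e\to0}\M(\psi,\e)\le\delta_S+\delta_W\sqrt{c_W}\le1+\frac{c_S}{\sqrt{c_W}} .
\end{equation}
These bounds do not depend on the strength of the eddies.

\smallskip
\noindent{\it Step 2. The induction.}
Start from any $\psi_0$ as in Step 1. We obtain $\psi_n$ from $\psi_{n-1}$ by shrinking one corridor and filling the two annuli that it leaves free.

If $n$ is odd, replace $W$ by a thin tubular neighborhood of a long, smooth, simple, noncontractible closed curve in $W$. We choose it so that $\ell_W>2(n+1)$ and $c_W\ge c_S^2$. If $n$ is even, replace $S$ by a thinner strip so that $c_S\ge c_W$. By~\eqref{corridors}, we may then choose $\e_n<1/n$ such that
$$
\M(\psi_n,\e_n)<3\ \text{ for odd }n,\qquad \M(\psi_n,\e_n)>n\ \text{ for even }n .
$$
At stage $n$, before choosing $\e_n$, we take the new eddies so weak that
$$
\|\psi_n-\psi_{n-1}\|_{C^n}\le2^{-n},\qquad|\M(\psi_n,\e_j)-\M(\psi_{n-1},\e_j)|\le2^{-n}\quad\text{for }1\le j<n .
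$$
Then $\psi_n$ converges in $C^\infty$ to some $\psi$. It satisfies $\M(\psi,\e_n)<4$ for odd $n$, and $\M(\psi,\e_n)>n-1$ for even $n$.
\end{proof}

\section{Large Amplitude Behavior.}\label{seclim}

We first assume that $\psi$ is cellular, and describe the boundary layer problem. Let $e$ range over the edges of the lift of $\Gamma$ to $\R^2$, oriented by $V$. For $x\in e$, let $\theta_e(x)\in(0,a_e)$ be the integral of $|V|\,ds$ from the initial vertex of $e$ to $x$, where $a_e=\int_e|V|\,ds$.

Two edges arrive at the initial vertex of $e$. We call $e^\pm$ the one which, together with $e$, bounds a quadrant where $\pm\psi>0$. The maps $e\mapsto e^\pm$ are bijections and commute with integer translations. We look for functions $\Theta_e(\theta,\xi)$, each of them bounded, such that
\begin{equation}\label{layer}
\left\{
\begin{array}{ll}
\partial_\theta\Theta_e=\partial_\xi^2\Theta_e&\text{in }(0,a_e)\times\R,\\[2pt]
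\Theta_e(0,\xi)=\Theta_{e^\pm}(a_{e^\pm},\xi)\quad&\text{for }\pm\xi>0,\\[2pt]
\Theta_{e+k}=\Theta_e+P\cdot k&\text{for }k\in\Z^2 .
\end{array}\right.
\end{equation}
A bounded solution of the heat equation is the convolution of the heat kernel with a bounded initial datum. So the traces in~\eqref{layer} exist and are attained in $L^2_{\rm loc}(\R)$.

\begin{lema}\label{lemuniq}
Problem~\eqref{layer} has at most one solution, up to an additive constant.
\end{lema}

\begin{proof}
By linearity we may take $P=0$. Multiply the equation by $\chi(\xi)^2\Theta_e$ with $\chi\in C_c^\infty(\R)$, integrate, and sum over the edges modulo $\Z^2$. The boundary terms cancel because the maps $e\mapsto e^\pm$ are bijections. Therefore
$$
\sum_e\iint\chi^2|\partial_\xi\Theta_e|^2\le4\sum_e\iint|\chi'|^2\Theta_e^2 .
$$
Replace $\chi$ by $\chi(\cdot/R)$ and let $R\to\infty$. We see that each $\Theta_e$ is constant. The constants agree at each vertex, and $\Gamma$ is connected.
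\end{proof}

When~\eqref{layer} has a solution, we can therefore define
\begin{equation}\label{B}
B(P)=\sum_{e\ {\rm mod}\ \Z^2}\ \int_e\Big(\int_\R|\partial_\xi\Theta_e(\theta_e(x),\xi)|\,d\xi\Big)ds(x).
\end{equation}

\begin{teo}\label{teocell}
Let $\psi\in C^\infty(\T^2)$ be a Morse function whose closed streamlines are all contractible. Then~\eqref{layer} has a solution for every $P$, and $B$ is a norm with $B(P)\ge|P|$. For every $d>0$ and $P\in\R^2$,
$$
\lim_{A\to+\infty}\Hb(P,A,d)=\Hb_\infty(P,d):=B(P)\Big(\int_{\T^2}e^{-\Lambda/d}\,dx\Big)^{-1}.
$$
\end{teo}

The proof rests on the following compactness lemma. Recall that each $m\in\I$ takes a single value $m(\Gamma)$ on $\Gamma$.

\begin{lema}\label{lemkey}
Let $\e_n\to0$, and let $T_n$ solve~\eqref{T} with $\e=\e_n$ and slope $P_n\to P$. Assume that $\|DT_n\|_{L^1}$ is bounded. Then~\eqref{layer} has a solution and $B(P)<\infty$. Moreover, if $m_n$ is bounded in $L^\infty$ and converges weakly in $H^1(\T^2)$ to $m\in\I$, then
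$$
\int m_n|DT_n|\to m(\Gamma)\,B(P).
$$
\end{lema}

\begin{proof}[Proof of Lemma~\ref{lemkey}]
After division by a constant, the estimates of Section~\ref{secest} apply to $T_n$. By Lemma~\ref{lemuniq}, we are free to pass to subsequences. We write $\e=\e_n$.

\smallskip
\noindent{\it Step 1. Compactness along an edge.}
Extend $\theta=\theta_e$ to a neighborhood of the open edge $e$ by the nearest point projection. Then $(\theta,\psi)$ are coordinates near every compact part of $e$. We have $d\theta\,d\psi=j\,dx$, where $j=V\cdot D\theta$ equals $|D\psi|^2$ on $e$.

Let $\Theta^n_e(\theta,\xi)$ be the value of $T_n$ at the point with coordinates $(\theta,\e\xi)$. Then
$$
dx=\e j^{-1}d\theta\,d\xi,\qquad\partial_\theta\Theta^n_e=j^{-1}V\cdot DT_n .
$$
Consider a box $K\times[-N,N]$, with $K$ a compact interval in $(0,a_e)$. By Lemma~\ref{lemenergy}, for large $n$ the function $\Theta_e^n$ is bounded there by a constant independent of the box. By Lemma~\ref{lemenergy} and~\eqref{second}, the functions $\partial_\theta\Theta_e^n$, $\partial_\xi\Theta_e^n$ and $\partial^2_\xi\Theta_e^n$ are bounded in $L^2$ of the box.

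By Rellich's theorem and interpolation in $\xi$, along a subsequence $\Theta^n_e\to\Theta_e$ and $\partial_\xi\Theta^n_e\to\partial_\xi\Theta_e$ strongly in $L^2$ of every box. The limit is bounded and satisfies the last line of~\eqref{layer}. In the same sense,
\begin{equation}\label{strong}
\e DT_n=\partial_\xi\Theta_e^n\,D\psi+\e\,\partial_\theta\Theta_e^n\,D\theta\ \longrightarrow\ \partial_\xi\Theta_e\,D\psi|_e .
\end{equation}

\noindent{\it Step 2. The limit solves~\eqref{layer}.}
For $\varphi\in C_c^\infty(\R^2)$ we have
\begin{equation}\label{weak}
\e\int_{\R^2}DT_n\cdot D\varphi-\e^{-1}\int_{\R^2}T_n\,V\cdot D\varphi=0 .
\end{equation}
Take $\varphi=Y(\theta,\psi/\e)$ with $Y\in C_c^\infty((0,a_e)\times\R)$. By~\eqref{strong}, the limit of~\eqref{weak} is $\iint(\partial_\xi\Theta_e\,\partial_\xi Y-\Theta_e\,\partial_\theta Y)=0$. This is the heat equation.

Next let $\zeta\in C_c^\infty(0,+\infty)$. In the quadrant between $e^+$ and $e$, the support of $\zeta(\psi/\e)$ is a thin strip which follows $e^+$ and then $e$. On this strip define $\eta$ to be $1$ near the vertex, $\eta_1(\theta_e)$ along $e$, and $\eta_2(\theta_{e^+})$ along $e^+$. Here $\eta_1,\eta_2$ are fixed smooth cutoffs, equal to $1$ near the vertex and supported in the chart. Take $\varphi=\eta\,\zeta(\psi/\e)$ in the quadrant and $\varphi=0$ elsewhere.

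For small $r$, we have $V\cdot D\varphi=0$ and $\e|D\varphi|\le Cr$ on $\{\rho<r\}$. So this set contributes at most $Cr\|DT_n\|_{L^1}$ to~\eqref{weak}. Letting $n\to\infty$ and then $r\to0$, we find
$$
\iint\Theta_e\,(\eta_1\zeta''+\eta_1'\zeta)+\iint\Theta_{e^+}\,(\eta_2\zeta''+\eta_2'\zeta)=0 .
$$
By the heat equation, the left side equals $\int\zeta\,\big(\Theta_{e^+}(a_{e^+},\cdot)-\Theta_e(0,\cdot)\big)\,d\xi$. This proves the matching condition for $\xi>0$. The case $\xi<0$ is the same.

\smallskip
\noindent{\it Step 3. Convergence of the mass.}
Let $\mu_n(\theta,\xi)$ be the value of $m_n$ at $(\theta,\e\xi)$. For $|\xi|\le N$,
$$
\|\mu_n(\cdot,\xi)-\mu_n(\cdot,0)\|^2_{L^2(K)}\le C_KN\e\,\|Dm_n\|_{L^2}^2 .
$$
Also $\mu_n(\cdot,0)\to m(\Gamma)$ in $L^2(K)$, by compactness of the trace. So $\mu_n\to m(\Gamma)$ in $L^2$ of the box. By~\eqref{strong}, the integral of $m_n|DT_n|$ over $\{\theta\in K,\ |\psi|<N\e\}$ converges to
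$$
m(\Gamma)\int_K\int_{-N}^N|\partial_\xi\Theta_e|\,d\xi\,\frac{d\theta}{|D\psi|},
$$
and $d\theta/|D\psi|=ds$ on $e$. The case $m_n=1$ shows that $B(P)<\infty$.

Given $r$ and $N$, choose one sufficiently large interval $K$ for each edge modulo $\Z^2$. For large $n$, the corresponding regions of $\T^2$ are disjoint and cover $\{h<N\e,\ \rho\ge r\}$. By Theorem~\ref{teotight}, the mass of $|DT_n|$ outside them has upper limit at most $C(N^{-1/10}+N^{1/2}r^{\beta/2})$. We conclude by letting $r\to0$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teocell}]
\noindent{\it Step 1. The linear problem.}
Suppose that $\|DT_\e\|_{L^1}\to\infty$ along a sequence $\e\to0$. The functions $T_\e/\|DT_\e\|_{L^1}$ have slopes tending to $0$. Lemma~\ref{lemkey} with $m_n=1$ then gives $B(0)=1$, which contradicts Lemma~\ref{lemuniq}.

Hence $\|DT_\e\|_{L^1}$ stays bounded as $\e\to0$, and Lemma~\ref{lemkey} applies to $T_\e$. It shows that~\eqref{layer} is solvable and that $B(P)=\lim\|DT_\e\|_{L^1}$. Since $T_\e$ is linear in $P$, $B$ is a norm, and $B(P)\ge|P|$.

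\smallskip
\noindent{\it Step 2. The largest density on $\Gamma$.}
Let $Z=\int e^{-\Lambda/d}$. Let $b_*\in\U$ be the unit normal to the closed streamlines, pointing inside. We claim that
\begin{equation}\label{density}
\bar m_b(\Gamma)\le1/Z\quad\text{for all }b\in\U,\qquad\bar m_{b_*}(\Gamma)=1/Z .
\end{equation}
On an annulus write $\bar m_b=f(t)>0$, with $t$ as in~\eqref{Lambda}, and let $\gamma_t$ be the streamline at level $t$. These streamlines separate the torus. So for every smooth $g$ compactly supported in the range of $t$, there is $\varphi\in\I$ with $D\varphi=g(t)Dt$ on the annulus and $D\varphi=0$ elsewhere. By~\eqref{mbar} and the coarea formula,
$$
d\,a(\gamma_t)f'(t)+f(t)\oint_{\gamma_t}b\cdot b_*\,ds=0\quad\text{for a.e. }t.
$$
The last integral is at most $\ell(\gamma_t)$, with equality if $b=b_*$. Thus on each annulus $\bar m_b\,e^{\Lambda/d}$ is nondecreasing towards the inside, and it is constant if $b=b_*$. It is also continuous across the separatrix graphs. Following the Reeb tree from $\Gamma$, we obtain $\bar m_b\ge\bar m_b(\Gamma)e^{-\Lambda/d}$ a.e., with equality if $b=b_*$. Integration gives~\eqref{density}.

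\smallskip
\noindent{\it Step 3. Conclusion.}
Take $\e_n\to0$ along which $\Hb$ tends to its upper limit, and let $b_n$ attain the first maximum in~\eqref{dual}. We may assume that $b_n\to b$ weakly-$*$. By Lemmas~\ref{lemdual}, \ref{lemav} and~\ref{lemkey}, and by~\eqref{density},
$$
\limsup_{A\to+\infty}\Hb\le\lim_{n\to\infty}\int m_{\e_n,b_n}|DT_{\e_n}|=\bar m_b(\Gamma)B(P)\le B(P)/Z .
$$
For the opposite inequality, let $b_\e=\widehat{DT_\e}$ on $\{h<\sqrt\e\}$ and $b_\e=b_*$ elsewhere. Then $b_\e\to b_*$ a.e., and~\eqref{dual} gives
$$
\Hb\ge\int m_{\e,b_\e}|DT_\e|-2C_d\int_{\{h\ge\sqrt\e\}}|DT_\e| .
$$
The last integral tends to $0$ by Step 1 and~\eqref{tail}. The first one tends to $\bar m_{b_*}(\Gamma)B(P)=B(P)/Z$.
\end{proof}

The remaining Morse flows have open channels. The cat's eye flows, obtained by adding $\delta\cos(2\pi x_1)\cos(2\pi x_2)$ with $0<\delta<1$ to~\eqref{sinsin}, are of this kind. They need no boundary layer analysis.

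\begin{teo}\label{teochannel}
Let $\psi\in C^\infty(\T^2)$ have a closed streamline of homology class $k\in\Z^2\setminus\{0\}$, and let $d>0$. As $A\to+\infty$:
\begin{itemize}
\item[(i)] if $P\cdot k\ne0$, then $\Hb(P,A,d)/A$ converges to a finite positive limit;
\item[(ii)] if $P\cdot k=0$, then $\Hb(P,A,d)$ converges to a finite limit.
\end{itemize}
The limits are those of Proposition~\ref{propsoft}.
\end{teo}

\begin{proof}
The streamline lies in an open annulus of closed streamlines of class $k$, parametrized by $\psi$. Let $f$ be smooth, of integral $1$, and compactly supported in the range of this parameter. Set $\varphi=f(\psi)$ in the annulus and $\varphi=0$ elsewhere. Then $\varphi\in\I$, and $\int\varphi V=k$ by the coarea formula. So (i) follows from Proposition~\ref{propsoft}(i).

The field $\varphi D\psi$ is periodic and curl free, with mean $(k_2,-k_1)$. It is therefore the gradient of an element of $\I_{(k_2,-k_1)}$. Hence $\I_P\ne\emptyset$ when $P\cdot k=0$, and (ii) follows from Proposition~\ref{propsoft}(ii).
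\end{proof}

\begin{remark}
Theorems~\ref{teocell} and~\ref{teochannel} together cover every Morse stream function and every direction. Our argument does not cover cellular flows with degenerate saddles, even analytic ones. There the period in~\eqref{time} can grow like a power of $1/t$, and the small exponent $\beta$ need not compensate for it.
\end{remark}

Finally we read off the dependence on the viscosity. For a cell $F$, let $\ell_F$ and $a_F$ be the limits of $\ell(\gamma_{F,t})$ and $a(\gamma_{F,t})$ as $t\to0$.

\begin{cor}\label{cord}
Under the assumptions of Theorem~\ref{teocell}, let $P\ne0$. Then $\Hb_\infty(P,d)$ is strictly decreasing in $d$ and tends to $B(P)$ as $d\to+\infty$. As $d\to0$,
$$
\Hb_\infty(P,d)\sim\frac{B(P)}{c\,d\,|\log d|},\qquad c=\sum_F\frac{\kappa_F\,a_F}{\ell_F} .
$$
For the flow~\eqref{sinsin}, $c=16/\pi^2$.
\end{cor}

\begin{proof}
The first assertions hold because $\Lambda$ is bounded and positive a.e. By~\eqref{Lambda}, $\Lambda=(\ell_F/a_F+o(1))\,t$ on $\gamma_{F,t}$ as $t\to0$, and $\Lambda$ has a positive lower bound outside any neighborhood of $\Gamma$. The coarea formula and~\eqref{time} then give
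$$
\int_Fe^{-\Lambda/d}\,dx\sim\kappa_F\int_0^{h_0}e^{-\ell_Ft/(a_Fd)}|\log t|\,dt\sim\frac{\kappa_Fa_F}{\ell_F}\,d\,|\log d| .
$$
The flow~\eqref{sinsin} has four cells, each with $\ell_F=2$, $a_F=8$ and $\kappa_F=1/\pi^2$.
\end{proof}

\end{document}
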